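\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb, enumitem, hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
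\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Beauville-Voisin zero-cycles via local Gromov-Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a smooth anticanonical divisor in a toric Fano manifold or a rational homogeneous space $X$. We prove that the product of any two cycles on $Y$ of positive complementary codimensions is a multiple of a single class $c_Y \in \CH_0(Y)$. This extends a theorem of Voisin, where $X$ is a projective space, and a theorem of Bazhov, where $X$ is homogeneous and the cycles are products of divisors. The proof has two steps:
\begin{itemize}
\item Rational curves that meet $Y$ in two points produce the class $c_Y$, and reduce the problem to products in which one factor comes from $X$. This step works for every Fano manifold whose homologically trivial one-cycles are torsion, and it gives the generalization of his theorem that Bazhov anticipated.
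\item Rational curves that meet $Y$ in one point show that the Gromov-Witten classes of the local Calabi-Yau manifold $K_X$ restrict to cycles on $Y$ whose points all have class $c_Y$. The quantum differential equation then shows that there are enough such classes.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}\label{sect:Intro}

The group of zero-cycles of a Calabi-Yau manifold is infinite-dimensional in the sense of Mumford, yet intersection products seem to reach only a line in it. We say that a Calabi-Yau manifold $Y$ of dimension $n$ has the \emph{Beauville-Voisin property} if there is a class $c_Y \in \CH_0(Y)$ of degree one such that the top Chern class $c_n(Y)$ is a multiple of $c_Y$ and
\begin{equation}\label{eqn:BV}
\alpha \cdot \alpha' = \deg(\alpha \cdot \alpha')\, c_Y \qquad \text{for all } \alpha \in \CH^k(Y),\ \alpha' \in \CH^{n-k}(Y),\ 0<k<n.
\end{equation}
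Beauville-Voisin \cite{BV04} discovered this property for K3 surfaces. Voisin \cite{Voi12} proved it for hypersurfaces in projective space, and Fu \cite{Fu13} for complete intersections in projective space; Fu's result was strengthened by Xu \cite{Xu25}. Voisin asked which other Calabi-Yau manifolds behave in this way \cite[p.~101]{Voi14}. Laterveer-Vial \cite{LV20} record the expectation that all of them do, and verify it for the Cynk-Hulek varieties.

The next natural case is that of hypersurfaces in other Fano manifolds. Bazhov \cite{Baz15} showed that on a general anticanonical hypersurface in a rational homogeneous space, products of $n$ \emph{divisors} are proportional. He suggested that this should extend to Fano manifolds $X$ satisfying
\begin{equation}\tag{$\star$}
\text{the cycle class map } \CH_1(X)_\bQ \to H_2(X;\bQ) \text{ is injective.}
\end{equation}
Products of divisors are restricted from $X$. The full property \eqref{eqn:BV} also concerns cycles that do not come from $X$, starting with the curves on a threefold. In this paper we prove the full property for hypersurfaces in all rational homogeneous spaces and all toric Fano manifolds, and we prove the extension suggested by Bazhov.

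\subsection{Main result: the Beauville-Voisin property}
Throughout, $X$ is a complex Fano manifold of dimension $n+1 \ge 3$, and $i: Y \hookrightarrow X$ is a smooth anticanonical divisor. We do not assume that $Y$ is general. Chow groups have rational coefficients unless we say otherwise.

\begin{theorem}\label{thm:MainIntro}
If $X$ is a toric Fano manifold or a rational homogeneous space, then $Y$ has the Beauville-Voisin property. The class $c_Y$ is the class of a point, and the property holds with integral coefficients.
\end{theorem}

This follows from a criterion. We say that $X$ has \emph{trivial Chow groups} if $\CH^*(X) \to H^*(X;\bQ)$ is an isomorphism. The quantum period of $X$ satisfies a minimal differential equation, whose exponential factors at infinity are given by some of the eigenvalues of quantum multiplication by $c_1(X)$. We say that $X$ satisfies \emph{condition} (S) if, for some value of the quantum parameters, one of those eigenvalues is simple. The precise form is Definition \ref{def:S}.

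\begin{theorem}\label{thm:CriterionIntro}
If $X$ has trivial Chow groups and satisfies {\rm (S)}, then the conclusions of Theorem \ref{thm:MainIntro} hold for $Y$.
\end{theorem}

\subsection{The basic example}
Let $X = (\bP^1)^{n+1}$, with hyperplane classes $H_1, \dots, H_{n+1}$, and let $Y$ be general. Forgetting the $j$-th factor makes $Y$ a generically double cover of $(\bP^1)^n$. The two points of a fiber add up to $i^*[\ell_j]$, where $\ell_j$ is a line in the $j$-th direction.

The lines tangent to $Y$ touch it along the ramification divisor, which has class $Y - 2H_j$. Every point of this divisor has class $\frac12 i^*[\ell_j]$. The ramification divisors meet each other, so this is one class $c_Y$. Their classes, together with $Y$, span $\CH^1(X)$ and hence generate the Chow ring of $X$. This gives \eqref{eqn:BV} whenever one factor comes from $X$.

The closed graph of the $j$-th covering involution is $(i \times i)^*K - \Delta_Y$, where $K \subset X \times X$ consists of the pairs of points on a common line $\ell_j$. So the involution acts by $-1$ on cycles modulo those coming from $X$, and therefore fixes their products. It also acts by $-1$ on $\CH_0(Y)/\bQ c_Y$. This gives \eqref{eqn:BV} in general. Our two main ingredients extend the two halves of this argument.

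\subsection{Main ingredient I: two points of contact}
For any Fano manifold $X$, we construct a correspondence on $Y$ of the form $(i \times i)^*K - \lambda \Delta_Y$ with $\lambda > 0$. It is supported on rational curves that meet $Y$ in two points, and it leads to the following result.

\begin{theorem}[The canonical class]\label{thm:CanonicalIntro}
Assume that $X$ satisfies $(\star)$. There is a class $c_Y \in \CH_0(Y)$ of degree one with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $i^*\CH_1(X) = \bQ c_Y$. In particular $\bQ c_Y$ contains $c_n(Y)$ and, if $n \ge 3$, every product of $n$ divisors on $Y$.
\item Every point on a rational curve in $Y$ has class $c_Y$. So does every point on the support of some big divisor of $Y$.
\item Equation \eqref{eqn:BV} holds whenever $i_*\alpha = 0$ and $i_*\alpha' = 0$.
\end{enumerate}
\end{theorem}

Since $Y \cdot \alpha = i^*i_*\alpha$, part (i) already gives the Beauville-Voisin property when $X$ is a Fano fourfold with $\CH_1(X) = \bQ$.

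\subsection{Main ingredient II: one point of contact}
Let $\beta \ne 0$ be an effective curve class, and let $\pi: \cC \to \Mbar_{0,2}(X,\beta)$ and $f: \cC \to X$ be the universal stable map. The vector bundle $\bE = \pi_*(f^*\cO(Y) \otimes \omega_\pi)$ is dual to $R^1\pi_*f^*K_X$, the obstruction bundle of the local Calabi-Yau manifold $K_X$. A \emph{local class} is a class on $X$ of the form
\begin{equation}\label{eqn:LocalClass}
\ev_{1*}\big(e(\bE)\, \psi_1^a\, \ev_2^*\gamma \cap [\Mbar_{0,2}(X,\beta)]^\vir\big), \qquad \beta \neq 0,\ a \ge 0,
\end{equation}
where $\gamma$ is a homogeneous Chow or cohomology class on $X$.

\begin{theorem}[Local classes]\label{thm:LocalIntro}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item If $X$ satisfies $(\star)$, the restriction to $Y$ of any local class in $\CH^*(X)$ is supported on a closed subset whose points all have class $c_Y$.
\item If $X$ satisfies {\rm (S)}, then for each $k \ge 1$ the space $H^{2k}(X;\bC)$ is spanned by local classes and by $Y \cdot H^{2k-2}(X;\bC)$.
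\end{enumerate}
\end{theorem}

\subsection{Our techniques}
Several of the geometric ideas are known. Maximally tangent rational curves were used by Huybrechts \cite{Huy14} and Bazhov \cite{Baz15} to find divisors whose points are all rationally equivalent. Correspondences defined by curves with two points of contact are due to Voisin \cite{Voi04}. They were applied to the intersection product by Bazhov \cite{Baz19} for K3 surfaces and by Xu \cite{Xu25} for complete intersections in projective space.

On a general Fano manifold one must allow reducible curves and curves inside $Y$. We handle these with one device. A line bundle on a pointed curve of genus zero has a unique connection with a simple pole at the marked point. Differentiating the equation of $Y$ with this connection gives a section of a vector bundle on the space of stable maps, and its zeros are maximally tangent maps in the sense of Gathmann \cite{Gat02}. The resulting Euler class is the local class. This is a version with supports of the relative/local correspondence of van Garrel-Graber-Ruddat \cite{vGGR19}, and we prove the form that we need directly.

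For Theorem \ref{thm:LocalIntro}(ii) we use curves of all degrees at once. If a nonzero linear form kills all local classes and all multiples of $Y$, the mirror theorem for $K_X$ shows that the differential module of the quantum period occurs \emph{twice} in the quantum connection. Condition (S) forbids this.

\subsection{Generalizations and limitations}
The criterion also applies to the odd symplectic Grassmannians; see Section \ref{sect:Verify}. Condition (S) is close in spirit to Conjecture $\cO$ and Gamma Conjecture I of Galkin-Golyshev-Iritani \cite{GGI16}, but it does not single out the largest eigenvalue. We do not prove (S) for all Fano manifolds with trivial Chow groups. We also do not treat singular toric ambient spaces, or complete intersections of higher codimension as such. The Beauville-Voisin property for arbitrary Calabi-Yau manifolds remains open.

\subsection{Organization of the paper}
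Section \ref{sect:Construction} constructs the cycles of curves with one and two points of contact. Section \ref{sect:GW} contains the Gromov-Witten computations, proves Theorem \ref{thm:LocalIntro}(ii), and verifies (S). Section \ref{sect:Zero} proves the statements about zero-cycles.

\section{Geometry and constructions}\label{sect:Construction}
In this section $X$ is an arbitrary Fano manifold.

\subsection{Notations}
For an effective class $\beta$, put $d_\beta = Y \cdot \beta$ and $M_m(\beta) = \Mbar_{0,m}(X,\beta)$. The virtual dimension of $M_m(\beta)$ is $n-2+d_\beta+m$. On the universal curve we write $x_j$ for the marked sections, $\omega$ for the relative dualizing sheaf, $L = f^*\cO(Y)$, and $s \in \Gamma(L)$ for the pullback of the equation of $Y$. We put $L_j = x_j^*L$. The symbol $\psi_j$ denotes both the cotangent line bundle at $x_j$ and its first Chern class.

A section $\sigma$ of a vector bundle $E$ defines a localized Euler class $\sigma^!$, with values in the Chow groups of its zero locus $Z(\sigma)$. We use two standard properties \cite[Chapters 2, 6, 14]{Ful98}, which also hold on Deligne-Mumford stacks \cite{Vis89}.
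\begin{itemize}
\item[(E1)] Let $0 \to E' \to E \to E'' \to 0$ be exact, and let $\sigma''$ be the image of $\sigma$. The pushforward of $\sigma^!\zeta$ to $Z(\sigma'')$ is $e(E') \cap (\sigma'')^!\zeta$.
\item[(E2)] For sections of line bundles, $(\sigma \otimes \sigma')^!\zeta = \sigma^!\zeta + (\sigma')^!\zeta$ on $Z(\sigma \otimes \sigma')$.
\end{itemize}

\subsection{The canonical connection}
Connections on a nodal curve are taken with respect to the derivation $\cO \to \Omega \to \omega$.

\begin{lemma}\label{lem:Connection}
Let $\pi: \cC \to B$ be a family of prestable curves of genus zero, $x$ a section in the smooth locus, and $\cL$ a line bundle on $\cC$. There is a unique relative connection $\nabla: \cL \to \cL \otimes \omega(x)$. It commutes with base change.
\end{lemma}

\begin{proof}
Such connections exist locally on $\cC$ and form a torsor under $\omega(x)$. On each fiber, $H^1(\omega(x)) = H^0(\cO(-x))^\vee = 0$ and $\chi(\omega(x)) = 0$. So $R\pi_*\omega(x) = 0$, and the torsor has exactly one section, on $\cC$ and after any base change.
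\end{proof}

Consider a single curve $C$ and a connection $\cL \to \cL \otimes \omega(\sum x_j)$. Let $p$ be a point of the normalization of $C$, and write $\nabla v = v \otimes \theta$ in a local frame $v$. The \emph{exponent} at $p$ is $a(p) = -\operatorname{Res}_p \theta$; it does not depend on the frame. We have:
\begin{itemize}
\item $a(p) = 0$ unless $p$ is one of the $x_j$ or lies over a node.
\item The exponents at the two branches of a node are opposite.
\item By the residue theorem, the exponents on a component add up to the degree of $\cL$ on it.
\item A horizontal section that is not identically zero on a component vanishes to order exactly $a(p)$ at each point $p$ of that component.
\end{itemize}
In particular, the connection of Lemma \ref{lem:Connection} has exponent $\deg \cL$ at $x$ on each fiber. If this degree is nonzero, the residue along $x$ is an invertible function on $B$.

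\subsection{Horizontal stable maps}
Let $a_1, \dots, a_r$ be positive integers with sum $d_\beta$. A genus-zero stable map $f: C \to X$ of class $\beta$ is \emph{horizontal of type} $(a_1, \dots, a_r)$ if $s$ is horizontal for some connection $L \to L \otimes \omega(x_1 + \dots + x_r)$ with exponent $a_j$ at $x_j$.

\begin{lemma}\label{lem:Abel}
Let $f$ be horizontal of type $(a_1, \dots, a_r)$. Then $x_1, \dots, x_r$ lie in $f^{-1}(Y)$, every connected component of $f^{-1}(Y)$ contains one of them, and
\begin{equation}\label{eqn:Abel}
\sum_{j=1}^r a_j [f(x_j)] = i^*f_*[C] \qquad \text{in } \CH_0(Y).
\end{equation}
\end{lemma}

\begin{proof}
Since $a_j > 0$, the section $s$ vanishes at $x_j$. Let $Z$ be a connected component of $f^{-1}(Y)$. Define $m(Z)$ as the degree of $L$ on the components of $C$ contained in $Z$, plus the orders of vanishing of $s$ on the other components at their points in $Z$. Since $Y$ is ample and $\beta \ne 0$, we have $m(Z) > 0$.

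The image $f(Z)$ is a point or a connected union of rational curves in $Y$. So all its points have the same class $y_Z \in \CH_0(Y)$, and $i^*f_*[C] = \sum_Z m(Z) y_Z$. By the properties of exponents, $m(Z)$ is the sum of $a(p)$ over all points $p$ of the normalization that lie over $Z$. The nodes cancel, so $m(Z) = \sum_{x_j \in Z} a_j$. The remaining assertions follow.
\end{proof}

\subsection{One point of contact}
Let $\beta \neq 0$ and $d = d_\beta$. On each fiber of the universal curve over $M_2(\beta)$ we have $H^1(L \otimes \omega) = H^0(L^{-1})^\vee = 0$. Hence $\bE = \pi_*(L \otimes \omega)$ is a vector bundle of rank $d-1$.

\begin{proposition}\label{prop:OnePoint}
Let $\zeta \in \CH_*(M_2(\beta))$. The class $i^*\ev_{1*}(e(\bE) \cap \zeta)$ is supported on a closed subset of $Y$ all of whose points $y$ satisfy $d[y] \in i^*\CH_1(X)$.
\end{proposition}

\begin{proof}
The residue at $x_1$ gives an exact sequence of vector bundles
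$$
0 \to \bE \to \pi_*(L \otimes \omega(x_1)) \to L_1 \to 0.
$$
Let $\nabla$ be the canonical connection on $L$ with pole at $x_1$. Then $\nabla s$ is a section of the middle term, and its image in $L_1$ is a unit times $s(x_1)$. By (E1), the class $(\nabla s)^!\zeta$ pushes forward to $e(\bE) \cap i^!\zeta$ on $\ev_1^{-1}(Y)$, and hence to $i^*\ev_{1*}(e(\bE) \cap \zeta)$ on $Y$. So this class is supported on $\ev_1(Z(\nabla s))$. The points of $Z(\nabla s)$ are horizontal of type $(d)$, and \eqref{eqn:Abel} applies to them.
\end{proof}

\subsection{Two points of contact}\label{sect:TwoPoints}
Let $\beta_0$ be the class of a free rational curve of minimal anticanonical degree. In this subsection we put $d = d_{\beta_0} \ge 2$ and $M_m = M_m(\beta_0)$.

On $M_1$, with marked point $x$, let $\bF_0 = \pi_*(L \otimes \omega(-x))$. This is a vector bundle of rank $d-2$, because $H^0(C, L^{-1}(x)) = 0$ on each fiber. Indeed, let $C_0$ be the component containing $x$. Every subcurve attached to $C_0$ has positive degree by stability, so a section of $L^{-1}(x)$ vanishes on it. The degree of $L$ on $C_0$ plus the number of nodes on $C_0$ is at least $2$, so the section vanishes on $C_0$ too. Since $[M_1]^\vir$ has dimension $n+d-1$, we may define $\lambda \in \bQ$ by
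$$
\ev_*\big(e(\bF_0) \cap [M_1]^\vir\big) = \lambda [X].
$$

\begin{lemma}\label{lem:Lambda}
We have $\lambda > 0$.
\end{lemma}

\begin{proof}
Let $y \in X$ be very general. Every rational curve through $y$ is free \cite[II.3.11]{Kol96}. By the minimality of $d$, each map in $M_y := \ev^{-1}(y)$ is then a free map from $\bP^1$ that is birational onto its image. So $M_y$ is nonempty, smooth and projective of dimension $d-2$, and the virtual class is the fundamental class near $M_y$. The line bundle $\psi$ is ample on $M_y$, because it is the pullback of $\cO(1)$ under the tangent map $M_y \to \bP(T_yX)$, which is a finite morphism \cite[Theorems 3.3 and 3.4]{Keb02}.

Filtering $\bF_0|_{M_y}$ by the order of vanishing at $x$ gives the graded pieces $\psi^{\otimes j}$ for $2 \le j \le d-1$. Hence $\lambda = (d-1)! \int_{M_y} \psi^{d-2} > 0$.
\end{proof}

Let $p: M_2 \to M_1$ forget $x_1$. It identifies $M_2$ with the universal curve over $M_1$, and $[M_2]^\vir = p^*[M_1]^\vir$. Let $D \subset M_2$ be the marked section. It is the Cartier divisor where $x_1$ and $x_2$ lie on a contracted component with a single node. Put $\bF = \pi_*(L \otimes \omega(x_1 - x_2))$.

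\begin{lemma}\label{lem:Sequence}
The residue at $x_1$ gives an exact sequence of vector bundles
$$
0 \to p^*\bF_0 \to \bF \to L_1(-D) \to 0
$$
on $M_2$, and $\bF$ commutes with base change.
\end{lemma}

\begin{proof}
Let $\cC' \to M_2$ be the pullback of the universal curve of $M_1$, with section $x'$ and dualizing sheaf $\omega'$. Let $c: \cC \to \cC'$ be the stabilization map. The contracted components that carry $x_1$ and $x_2$ over $D$ form a Cartier divisor $\cG \subset \cC$, which is a $\bP^1$-bundle over $D$. We have the standard identities
$$
Rc_*\cO = \cO, \qquad c^*\cO(x') = \cO(x_2 + \cG), \qquad c^*(\omega'(x')) = \omega(x_2).
$$
Thus $L \otimes \omega(-x_2) = P(2\cG)$, where $P = c^*(L \otimes \omega'(-x'))$ and $R\pi_*P = p^*\bF_0$. The quotients $P(\cG)/P$ and $P(2\cG)/P(\cG)$ are line bundles on $\cG$, of degrees $-1$ and $-2$ on the fibers over $D$. It follows that $\pi_*(L \otimes \omega(-x_2)) = p^*\bF_0$, and that $R := R^1\pi_*(L \otimes \omega(-x_2))$ is a line bundle on $D$.

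The residue at $x_1$ now gives an exact sequence
$$
0 \to p^*\bF_0 \to \bF \to L_1 \to R \to R^1\pi_*(L \otimes \omega(x_1 - x_2)) \to 0.
$$
The last term is supported on $D$, and its fiber there is dual to $H^0(C, L^{-1}(x_2 - x_1))$. A section of this line bundle vanishes on the subcurve of positive degree attached to the contracted component. It is constant on the contracted component, so it is zero. Hence the last term vanishes, and the kernel of $L_1 \to R$ is $L_1(-D)$.
\end{proof}

\begin{proposition}\label{prop:TwoPoint}
There are a closed substack $\cT \subset M_2$ whose points are horizontal of type $(d-1,1)$, a class $\tau \in \CH_n(\cT)$, and a class $K \in \CH_{n+2}(X \times X)$ such that
\begin{equation}\label{eqn:T}
T := (\ev_1, \ev_2)_*\tau = (i \times i)^*K - \lambda \Delta_Y \qquad \text{in } \CH_n(Y \times Y).
\end{equation}
Moreover, $\ev_2: \cT \to Y$ is surjective.
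\end{proposition}

\begin{proof}
Let $M' = \ev_2^{-1}(Y)$ and $\zeta = i^![M_2]^\vir \in \CH_{n+d-1}(M')$. Over $M'$, the section $s$ comes from a section $s'$ of $L(-x_2)$. Let $\nabla$ be the canonical connection on $L(-x_2)$ with pole at $x_1$. Then $\nabla s'$ is a section of the rank $d-1$ bundle $\bF|_{M'}$. Put
$$
\cT = Z(\nabla s'), \qquad \tau = (\nabla s')^!\zeta.
$$
Tensor $\nabla$ with the connection on $\cO(x_2)$ for which the section $1$ is horizontal. This shows that the points of $\cT$ are horizontal of type $(d-1,1)$.

Let $\tilde{s}$ be the image of $\nabla s'$ in $L_1(-D)$, and let $1_D$ be the canonical section of $\cO(D)$. The degree $d-1$ of $L(-x_2)$ is nonzero, so $\tilde{s} \otimes 1_D$ is a unit times $s(x_1)$. By (E1) and (E2), the pushforward of $\tau$ to $M' \cap \ev_1^{-1}(Y)$ is
$$
e(p^*\bF_0) \cap \big(s(x_1)^!\zeta - 1_D^!\zeta\big).
$$
The first term pushes forward to $(i \times i)^*K$, where
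$$
K = (\ev_1, \ev_2)_*\big(e(p^*\bF_0) \cap [M_2]^\vir\big).
$$
On $D \cong M_1$ we have $\ev_1 = \ev_2$ and $1_D^!\zeta = i^![M_1]^\vir$, so the second term pushes forward to $\lambda \Delta_Y$. This proves \eqref{eqn:T}.

Finally, $p_*(\ev_1^*Y \cap [M_2]^\vir) = d\,[M_1]^\vir$. Hence $\pr_{2*}T = (d-1)\lambda [Y]$, which is nonzero by Lemma \ref{lem:Lambda}. So $\ev_2$ is surjective on $\cT$.
\end{proof}

\section{Gromov-Witten invariants and computations}\label{sect:GW}
In this section we work with $H = H^{\mathrm{even}}(X;\bC)$, graded by complex degree $|\cdot|$. Let $\varepsilon: H \to \bC$ be the projection to $H^0$.

\subsection{The quantum connection and condition (S)}
Put $S_0 = \mathrm{id}$, and for $\beta \ne 0$ put
$$
S_\beta(z)\gamma = \ev_{1*}\left(\frac{\ev_2^*\gamma}{z - \psi_1} \cap [M_2(\beta)]^\vir\right).
$$
This operator is homogeneous of degree $-d_\beta$ if $|z| = 1$. Define $G_\beta$ by $\varepsilon(S_\beta(z)1) = G_\beta z^{-d_\beta}$.

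Fix a character $\beta \mapsto q^\beta \in \bC^*$ of $H_2(X;\bZ)$. Let $\star_t$ be the small quantum product with parameters $q^\beta t^{d_\beta}$, and let $S(t) = \sum_\beta q^\beta t^{d_\beta} S_\beta(1)$. The quantum differential equation \cite[Chapter 10]{CK99} reads
\begin{equation}\label{eqn:QDE}
\Big(t\frac{d}{dt} + Y\Big) S(t)\gamma = S(t)(Y \star_t \gamma).
\end{equation}
The \emph{quantum period} is $G(t) = \varepsilon(S(t)1) = \sum_\beta G_\beta q^\beta t^{d_\beta}$. It has constant term $1$.

We use two differential modules over $\bC(t)$:
\begin{itemize}
\item $\sM = H \otimes \bC(t)$, with $\partial = \frac{d}{dt} + t^{-1} Y \star_t$;
\item $\sN \subset \bC(\!(t)\!)$, the $\bC(t)$-span of $G$ and its derivatives, with $\partial = \frac{d}{dt}$.
\end{itemize}
If a linear form $\varphi$ on $H$ kills $Y \cdot H$, then \eqref{eqn:QDE} says that $\varphi \circ S: \sM \to \bC(\!(t)\!)$ is a morphism of differential modules. Taking $\varphi = \varepsilon$, we see that $\sN$ is a quotient of the submodule $\sM_1 \subset \sM$ generated by $1$.

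Let $V$ be a finite-dimensional differential module. A \emph{lattice} in $V$ is a $\partial$-stable finitely generated submodule $\Lambda$ over the local ring at $t = \infty$ that spans $V$. If $V$ has a lattice, let $\chi_V$ be the characteristic polynomial of the $\bC$-linear operator $\partial$ on $\Lambda/t^{-1}\Lambda$.

\begin{lemma}\label{lem:Chi}
The polynomial $\chi_V$ does not depend on the lattice. If $V' \subset V$ is a submodule, then $V'$ and $V/V'$ have lattices, and $\chi_V = \chi_{V'}\chi_{V/V'}$. Moreover, $\chi_\sM$ is the characteristic polynomial of $Y \star_1$.
\end{lemma}

\begin{proof}
Suppose first that $t^{-1}\Lambda \subset \Lambda' \subset \Lambda$. Multiplication by $t^{-1}$ is an isomorphism $\Lambda/\Lambda' \cong t^{-1}\Lambda/t^{-1}\Lambda'$ that commutes with $\partial$. So both $\Lambda/t^{-1}\Lambda$ and $\Lambda'/t^{-1}\Lambda'$ are filtered with pieces $\Lambda/\Lambda'$ and $\Lambda'/t^{-1}\Lambda$. For arbitrary $\Lambda$ and $\Lambda'$, the lattices $\Lambda + t^{-j}\Lambda'$ and $t^{-j}\Lambda + \Lambda'$ with $j \ge 0$ join them by steps of this kind.

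For the second assertion, use $\Lambda \cap V'$ and the image of $\Lambda$ in $V/V'$. For the third, let $\sigma$ run through a homogeneous basis of $H$, and write $Y \star_1 \sigma = \sum_{\sigma'} m_{\sigma'\sigma}\sigma'$. By homogeneity,
\begin{equation}\label{eqn:Gauge}
\partial(t^{-|\sigma|}\sigma) = \sum_{\sigma'} m_{\sigma'\sigma}\, t^{-|\sigma'|}\sigma' - \frac{|\sigma|}{t}\, t^{-|\sigma|}\sigma.
\end{equation}
So the elements $t^{-|\sigma|}\sigma$ generate a lattice, and $\chi_\sM$ is as stated.
\end{proof}

In particular $\chi_\sN$ is a nonconstant divisor of $\chi_\sM$.

\begin{definition}\label{def:S}
The Fano manifold $X$ satisfies \emph{condition} (S) if, for some character $q$, some root of $\chi_\sN$ is a simple root of $\chi_\sM$.
\end{definition}

\subsection{Local invariants of $K_X$}
Let $u$ be the equivariant parameter for the scaling action on $K_X$, and put $\eta = u - Y$. Consider the genus-zero theory of $X$ twisted by the inverse equivariant Euler class of $K_X$. Let $J^\tw(\tau,z) = z + \tau + O(z^{-1})$ be its $J$-function, and let $\sum_\beta Q^\beta J_\beta(\tau,z)$ be the untwisted big $J$-function of $X$. Here $Q$ is the Novikov variable, and $\tau$ is now a parameter in $H$. Set
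$$
I(\tau,z) = \sum_\beta Q^\beta J_\beta(\tau,z) \prod_{m=0}^{d_\beta - 1} (\eta - mz).
$$
We use the following theorem of Coates-Givental \cite{CG07} and Coates-Corti-Iritani-Tseng \cite[Section 4.2 and Appendix B]{CCIT09}. The family $\tau \mapsto I(\tau,-z)$ lies on the Lagrangian cone of the twisted theory. A point of this cone of the form $-z + \tau' + O(z^{-1})$ equals $J^\tw(\tau',-z)$. The tangent space there is generated, over series in nonnegative powers of $z$, by the first derivatives of $J^\tw$.

\begin{proposition}\label{prop:Mirror}
Let $k \ge 1$, and let $\varphi$ be a linear form on $H^{2k}(X;\bC)$, extended by zero to $H$. Suppose that $\varphi$ kills $Y \cdot H$ and all local classes. Then
$$
\varphi(S_\beta(z)\gamma) = G_\beta\, z^{-d_\beta}\, \varphi(\gamma)
$$
for every $\beta$ and every homogeneous class $\gamma$ with $|\gamma| \le k$.
\end{proposition}

\begin{proof}
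We give $z$ and $u$ degree one, and $Q$ degree zero. Define an operator of degree $-1$ by
$$
\tilde{I} = \sum_{\beta \ne 0} Q^\beta \prod_{m=1}^{d_\beta - 1} (\eta - mz)\, S_\beta(z).
$$
Then $\partial_\gamma I(0,z) = \gamma + \eta \tilde{I}\gamma$. By the string equation, $I(0,z) = z + \eta z \tilde{I}1$. The series $z\tilde{I}1$ has degree zero and is polynomial in $u$ at each order in $Q$. Hence
$$
I(0,z) = z + g\eta + O(z^{-1}), \qquad \text{where } g = \sum_{\beta \ne 0} (-1)^{d_\beta - 1}(d_\beta - 1)!\, G_\beta Q^\beta.
$$
So $I(0,z) = J^\tw(g\eta, z)$. The twisted pairing is $\int_X \gamma\gamma'/\eta$, and $R^1\pi_*L^{-1} = \bE^\vee$. By the string and divisor equations, the derivative of $J^\tw$ at $g\eta$ is therefore the operator $e^{g\eta/z}(1 + \eta\cK)$, where
$$
\cK\gamma = \sum_{\beta \ne 0} Q^\beta e^{-g d_\beta}\, \ev_{1*}\left(\frac{e_u(\bE^\vee)\, \ev_2^*\gamma}{z - \psi_1} \cap [M_2(\beta)]^\vir\right)
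$$
and $e_u$ is the equivariant Euler class. The theorem quoted above gives
\begin{equation}\label{eqn:Birkhoff}
\gamma + \eta \tilde{I}\gamma = e^{g\eta/z}(1 + \eta\cK)\, b,
\end{equation}
where $b$ contains only nonnegative powers of $z$.

Solve \eqref{eqn:Birkhoff} for $b$ order by order in $Q$. This shows that $b$ has coefficients in $H[u,z]$, is homogeneous of degree $|\gamma|$, and is congruent to $\gamma$ modulo $\eta$. Since $\eta$ is not a zero divisor in $H[u]$, we can write $b = \gamma + \eta\tilde{b}$, where $\tilde{b}$ has coefficients in $H[u,z]$ and degree $|\gamma| - 1$. Subtract $\gamma$ from \eqref{eqn:Birkhoff} and divide by $\eta$:
$$
\tilde{I}\gamma = \frac{e^{g\eta/z} - 1}{\eta}\,\gamma + e^{g\eta/z}\big(\tilde{b} + \cK b\big).
$$
Now set $u = 0$, so that $\eta = -Y$, and apply $\varphi$. All multiples of $\eta$ disappear. We have $\varphi(\cK b) = 0$, because the coefficients of $\cK b$ are combinations of local classes. We have $\varphi(\tilde{b}) = 0$, because $\tilde{b}$ involves only cohomology classes of degree less than $k$. What remains is
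$$
\sum_{\beta \ne 0} Q^\beta (-z)^{d_\beta - 1}(d_\beta - 1)!\, \varphi(S_\beta(z)\gamma) = \frac{g}{z}\,\varphi(\gamma).
$$
Comparing coefficients of $Q^\beta$ gives the result for $\beta \ne 0$. The case $\beta = 0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LocalIntro}(ii)]
If the assertion fails in degree $k \ge 1$, there is a nonzero $\varphi$ as in Proposition \ref{prop:Mirror}. Choose $\gamma$ of degree $k$ with $\varphi(\gamma) = 1$. For every character $q$, the proposition gives
$$
\varphi(S(t)1) = 0, \qquad \varphi(S(t)\gamma) = G(t).
$$
So $\varphi \circ S$ factors through $\sM/\sM_1$, and its image contains $\sN$. Thus $\sN$ is a subquotient of $\sM/\sM_1$. It is also a quotient of $\sM_1$. By Lemma \ref{lem:Chi}, $\chi_\sN^2$ divides $\chi_\sM$. This contradicts (S).
\end{proof}

\subsection{Toric and homogeneous manifolds}\label{sect:Verify}

\begin{proposition}\label{prop:Toric}
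Every toric Fano manifold satisfies {\rm (S)}.
\end{proposition}

\begin{proof}
Let $b_1, \dots, b_r$ be the primitive ray generators, and let $D_1, \dots, D_r$ be the toric divisors. For $a \in (\bC^*)^r$, put $q^\beta = \prod_l a_l^{D_l \cdot \beta}$ and $W_a(x) = \sum_l a_l x^{b_l}$. By Batyrev and Givental \cite{Bat93, Giv98}, $(H, \star_1)$ is the coordinate ring of the critical scheme of $W_a$ on $(\bC^*)^{n+1}$, and $Y$ corresponds to $W_a$.

The total critical scheme is smooth, since in the coordinates $x$ and $p_l = a_l x^{b_l}$ it is cut out by the linear equations $\sum_l p_l b_l = 0$. So for general $a$ the critical scheme is reduced. Locally in $a$, write the critical points as $x^{(j)}(a)$ and the critical values as $\rho_j(a)$. Then $\partial\rho_j/\partial a_l = (x^{(j)})^{b_l}$. The $b_l$ generate the lattice, so distinct critical points give distinct functions $\rho_j$. Hence all roots of $\chi_\sM$ are simple for general $a$, and (S) holds.
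\end{proof}

\begin{proposition}\label{prop:PF}
Suppose that $H$ has a homogeneous basis containing $1$ in which, at $q = 1$, the matrix $(m_{\sigma'\sigma})$ of $Y \star_1$ is nonnegative and irreducible. Then $X$ satisfies {\rm (S)}.
\end{proposition}

\begin{proof}
By the Perron-Frobenius theorem, the spectral radius $\rho$ is a simple eigenvalue, and it has an eigenvector $(w_\sigma)$ with positive entries. We show that $\chi_\sN(\rho) = 0$.

Put $g_\sigma(t) = \varepsilon(S(t)\sigma)$, so that $g_1 = G$. By \eqref{eqn:QDE},
\begin{equation}\label{eqn:Positive}
t g_\sigma' = \sum_{\sigma'} m_{\sigma'\sigma}\, t^{|\sigma| + 1 - |\sigma'|} g_{\sigma'}.
\end{equation}
This system has polynomial coefficients and a regular singularity at $0$, so the $g_\sigma$ are entire functions. Their Taylor coefficients are nonnegative. This follows from \eqref{eqn:Positive} by induction on the power of $t$ and descending induction on $|\sigma|$, starting from $g_\sigma(0) = \varepsilon(\sigma)$.

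Let $h = \sum_\sigma w_\sigma t^{-|\sigma|} g_\sigma$, which is positive for $t > 0$. By \eqref{eqn:Gauge}, $h' \ge (\rho - (n+1)/t)h$. So $h \ge c\, t^{-n-1}e^{\rho t}$ for $t \ge 1$ and some $c > 0$. By \eqref{eqn:Positive}, each $(t\frac{d}{dt})^jG$ is a combination of the $g_\sigma$ with coefficients in $\mathbb{R}_{\ge 0}[t]$. By irreducibility, each $g_\sigma$ occurs for some $j$. Hence a finite sum of the functions $(t\frac{d}{dt})^jG$ is at least $c'\, t^{-n-1}e^{\rho t}$ for $t \ge 1$, with $c' > 0$.

Suppose that $\chi_\sN(\rho) \ne 0$. The roots of $\chi_\sN$ are then eigenvalues other than $\rho$, so their real parts are less than $\rho$. A basis $y$ of a lattice in $\sN$ satisfies $y' = (A + O(1/t))y$, where the constant matrix $A$ has characteristic polynomial $\chi_\sN$. So every element of $\sN$ is $O(e^{\rho' t})$ as $t \to +\infty$, for some $\rho' < \rho$. This contradicts the lower bound.
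\end{proof}

For a homogeneous space of a simple group, the hypothesis of Proposition \ref{prop:PF} holds in the Schubert basis; this is the result from which Cheong-Li \cite{CL17} deduce Conjecture $\cO$. The hypothesis passes to products by the quantum K\"unneth formula, so it holds for all rational homogeneous spaces. It also holds for odd symplectic Grassmannians \cite{LMS19}. All these manifolds, like the toric ones, have affine cell decompositions and hence trivial Chow groups.

\section{Zero-cycles}\label{sect:Zero}
We now prove the statements about $\CH_0(Y)$. We keep the notation $\beta_0$, $d$, $\lambda$, $\cT$, $\tau$, $T$, $K$ of Section \ref{sect:TwoPoints}. We use the following standard facts; see \cite[Chapter 10]{Voi03} for the first two.
\begin{itemize}
\item[(Z1)] Let $B$ be an irreducible variety with morphisms $y_j: B \to Y$. The level sets of $b \mapsto \sum_j [y_j(b)] \in \CH_0(Y)$ are countable unions of closed subsets. So if this function takes finitely many values on a dense open subset, it is constant on $B$.
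\item[(Z2)] Since $h^{n,0}(Y) \neq 0$, the points of $Y$ do not all have the same class.
\item[(Z3)] Since $H^1(Y,\cO) = 0$, the integral Chow group of zero-cycles on $Y$ is torsion-free \cite{Roj80}.
\end{itemize}

\subsection{A product formula}

\begin{proposition}\label{prop:Product}
Let $X$ be any Fano manifold. For $\alpha \in \CH^k(Y)$ and $\alpha' \in \CH^{n-k}(Y)$, put $\gamma = K_*(i_*\alpha) \in \CH^k(X)$ and $\gamma' = K^*(i_*\alpha') \in \CH^{n-k}(X)$. Then
\begin{equation}\label{eqn:Product}
d\lambda\; \alpha \cdot \alpha' \equiv (d-1)\, \alpha \cdot i^*\gamma' + \alpha' \cdot i^*\gamma \pmod{i^*\CH_1(X)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $z = \ev_1^*\alpha \cdot \ev_2^*\alpha' \cap \tau \in \CH_0(\cT)$, where the evaluation maps now take values in $Y$. Applying \eqref{eqn:Abel} to each point of $z$ gives
$$
(d-1)\,\ev_{1*}z + \ev_{2*}z \in i^*\CH_1(X).
$$
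By \eqref{eqn:T} and the projection formula,
$$
\ev_{1*}z = \alpha \cdot T^*\alpha' = \alpha \cdot (i^*\gamma' - \lambda\alpha'), \qquad \ev_{2*}z = \alpha' \cdot T_*\alpha = \alpha' \cdot (i^*\gamma - \lambda\alpha).
$$
Substituting these expressions gives \eqref{eqn:Product}.
\end{proof}

\subsection{The canonical class}
In this subsection we assume $(\star)$. For an effective class $\beta \ne 0$, the zero-cycle $o_\beta = i^*[C]/d_\beta$ then does not depend on the choice of a one-cycle $C$ of class $\beta$. Our goal is to show that it does not depend on $\beta$.

Let $\cT^\circ \subset \cT$ be the open substack where the domain is smooth and is not mapped into $Y$.

\begin{lemma}\label{lem:Boundary}
The class $[f(x_2)] \in \CH_0(Y)$ takes finitely many values on $\cT \setminus \cT^\circ$.
\end{lemma}

\begin{proof}
Let $f: C \to X$ be a point of $\cT \setminus \cT^\circ$. By Lemma \ref{lem:Abel}, $f^{-1}(Y) = Z_1 \cup Z_2$, where $Z_j$ is the connected component containing $x_j$.

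We claim that some non-contracted component $C'$ satisfies $C' \cap f^{-1}(Y) \subset Z_j$ for one $j$. Otherwise $Z_1 \ne Z_2$, and every non-contracted component meets both $Z_1$ and $Z_2$. As $C$ is a tree, there is then only one such component, and it is not mapped into $Y$. By stability, a tree of contracted components attached to it would contain both marked points, which would force $Z_1 = Z_2$. So $C$ is smooth and $f \in \cT^\circ$, a contradiction.

Let $\beta'$ be the class of $f|_{C'}$. All points of $f(Z_j)$ have the same class, so $[f(x_j)] = o_{\beta'}$. There are finitely many effective classes $\beta'$ with $d_{\beta'} \le d$. If $j = 1$, we conclude using $(d-1)[f(x_1)] + [f(x_2)] = d\, o_{\beta_0}$.
\end{proof}

\begin{lemma}\label{lem:Nef}
There are a normal projective variety $W$ of dimension $n$, a surjective morphism $w: W \to Y$, and Cartier divisors $A$, $N$, $B = A + N$ on $W$ such that:
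\begin{itemize}
\item $A$ is ample, $A - w^*Y$ is nef, $N$ is effective, and $B$ is nef;
\item all points of $w(\Supp B)$ have the same class $c_Y \in \CH_0(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\ev_2: \cT \to Y$ is proper and surjective. So we can choose a normal projective variety $\widetilde{W}$ of dimension $n$ and a morphism $\widetilde{W} \to \cT$ whose composition with $\ev_2$ is surjective. The preimage $\widetilde{W}^\circ$ of $\cT^\circ$ is nonempty, by Lemma \ref{lem:Boundary}, (Z1) and (Z2). Let
$$
\widetilde{W} \to W \xrightarrow{(w_1,\, w)} Y \times Y
$$
be the Stein factorization of $(\ev_1, \ev_2)$. The first map is birational and the second is finite. Hence the class $w_1^*Y + (d-1)w^*Y$ is ample, and it remains nef after subtracting $w^*Y$.

Over $\widetilde{W}^\circ$, the section $s$ has divisor $(d-1)x_1 + x_2$. Its leading coefficients trivialize $L_1 \otimes \psi_1^{\otimes (d-1)}$ and $L_2 \otimes \psi_2$. The bundle $\psi_1 \otimes \psi_2$ is trivial on any family of smooth two-pointed rational curves. So $L_1 \otimes L_2^{\otimes (d-1)}$ is trivial on $\widetilde{W}^\circ$. It follows that the ample class above is represented by a Cartier divisor $A$ supported on the image of $\widetilde{W} \setminus \widetilde{W}^\circ$.

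By Lemma \ref{lem:Boundary} and (Z1), the class $[w(\cdot)]$ is constant on each prime component of $A$. Grouping components by this class, we write $A = \sum_o A_o$. The $A_o$ have disjoint supports, so each of them is Cartier.

We claim that all the $A_o$ but one are anti-effective. Restrict to a general complete intersection surface in $W$, which is normal, and use Mumford's intersection pairing on it. Write $A_o = P - P'$, where $P$ and $P'$ are effective without common components. If $P \ne 0$, then
$$
P^2 = P \cdot A_o + P \cdot P' \ge P \cdot A > 0.
$$
By the Hodge index theorem, two disjoint divisors cannot both have positive square. So $P \ne 0$ for at most one $o$. It holds for at least one, because $A$ is ample. Call this class $c_Y$, and put
$$
B = A_{c_Y}, \qquad N = -\sum_{o \ne c_Y} A_o.
$$
A curve inside $\Supp N$ is disjoint from $B$. Any other curve $\Gamma$ satisfies $B \cdot \Gamma \ge A \cdot \Gamma > 0$. So $B$ is nef.
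\end{proof}

\begin{lemma}\label{lem:VeryFree}
If $\beta$ is the class of a very free rational curve, then $o_\beta = c_Y$.
\end{lemma}

\begin{proof}
We will find a limit of such curves whose intersection with $Y$ consists of points of class $c_Y$. Put $l = d_\beta$. After a general deformation, the curve $C$ is embedded and meets $Y$ transversally in points $y_1, \dots, y_l$ \cite[II.3]{Kol96}. Let $F \subset Y^l$ be the irreducible subvariety swept out by $(y_1, \dots, y_l)$ as $C$ deforms. By (Z1), every point $(y_1', \dots, y_l')$ of $F$ satisfies
\begin{equation}\label{eqn:Sum}
\sum_j [y_j'] = l\, o_\beta.
\end{equation}

The normal bundle of $C$ is $\mathcal{N} = \bigoplus_{r=1}^n \cO(e_r)$, with $e_r \ge 0$ and $\sum e_r = l - 2$. The deformations of $C$ are unobstructed, and the derivative of $y_j$ is the evaluation map $H^0(\mathcal{N}) \to \mathcal{N}_{y_j} \cong T_{y_j}Y$. This map is onto, so each projection $F \to Y$ is onto.

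Since $\sum_r (e_r + 1) = l + n - 2 \ge l$, we can assign each $y_j$ to a summand $\cO(e_r)$ so that the $r$-th summand receives at most $e_r + 1$ points. Let $V_j \subset T_{y_j}Y$ be the kernel of the projection to the assigned summand. Then $H^0(\mathcal{N}) \to \bigoplus_j T_{y_j}Y/V_j$ is onto. Take $m$ such that $mY$ is very ample, and choose divisors $E_j \in |\cO_Y(mY)|$ through $y_j$ with tangent spaces $V_j$. By the implicit function theorem, $F$ meets $E_1' \times \dots \times E_l'$ for all $(E_j')$ near $(E_j)$, and hence for all $(E_j')$.

Let $\widetilde{F} \subset W^l$ be a component of the preimage of $F$ that dominates $F$. Each projection $\pi_j: \widetilde{F} \to W$ is onto, because $w$ is generically finite. Let $h$ be an ample class on $\widetilde{F}$ and $e = \dim \widetilde{F} - l$. We claim that
\begin{equation}\label{eqn:Chain}
h^e \prod_j \pi_j^*B \;\ge\; h^e \prod_j \pi_j^*A \;\ge\; h^e \prod_j \pi_j^*w^*Y \;>\; 0.
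\end{equation}
For the first inequality, replace $B$ by $A$ one factor at a time. Each difference is the product of the effective divisor $\pi_j^*N$ with nef classes. The second inequality holds because $w^*Y$ and $A - w^*Y$ are nef. The third holds because the pullbacks of general divisors $E_j'$ meet on $\widetilde{F}$, in a nonempty set of pure codimension $l$.

By \eqref{eqn:Chain}, the sets $\pi_j^{-1}(\Supp B)$ have a common point. Its image in $F$ consists of points of class $c_Y$, so \eqref{eqn:Sum} gives $o_\beta = c_Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CanonicalIntro}]
By the cone theorem, rational curves span $H_2(X;\bQ)$. Since $X$ is rationally connected, any rational curve is the handle of a comb with very free teeth that smooths to a very free curve \cite[II.7]{Kol96}. So very free curves span $H_2(X;\bQ)$. By $(\star)$ and Lemma \ref{lem:VeryFree}, we get $i^*\xi = (Y \cdot \xi)\, c_Y$ for all $\xi \in \CH_1(X)$. The class $c_n(Y)$ is restricted from $X$ by adjunction. For $n \ge 3$, so is every divisor class, by the Lefschetz theorem. This proves (i).

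If $y$ lies on a rational curve $C \subset Y$, then $i^*[C] = (Y \cdot C)[y]$, and so $[y] = c_Y$. The divisor $w_*B$ of Lemma \ref{lem:Nef} is big, and all points on its support have class $c_Y$. This proves (ii).

Under the hypothesis of (iii), we have $\gamma = \gamma' = 0$ in Proposition \ref{prop:Product}. So $\alpha \cdot \alpha' \in \bQ c_Y$ by (i) and Lemma \ref{lem:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LocalIntro}(i)]
Apply Proposition \ref{prop:OnePoint} to $\zeta = \psi_1^a\, \ev_2^*\gamma \cap [M_2(\beta)]^\vir$. Each point of the resulting closed subset has degree one and lies in $i^*\CH_1(X) = \bQ c_Y$. So it has class $c_Y$.
\end{proof}

\subsection{The Beauville-Voisin property}
We now combine the two ingredients. The following statement contains Theorems \ref{thm:MainIntro} and \ref{thm:CriterionIntro}.

\begin{theorem}\label{thm:Main}
Let $X$ be a Fano manifold with trivial Chow groups that satisfies {\rm (S)}, for instance a toric Fano manifold or a rational homogeneous space. Then every smooth anticanonical divisor $Y \subset X$ has the Beauville-Voisin property with integral coefficients, and $c_Y$ is the class of a point.
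\end{theorem}

\begin{proof}
The examples satisfy the hypotheses by Section \ref{sect:Verify}. Since $X$ satisfies $(\star)$, Theorem \ref{thm:CanonicalIntro} provides the class $c_Y$ of a point, with $c_n(Y) \in \bQ c_Y$.

We first show that
\begin{equation}\label{eqn:Ambient}
i^*\gamma \cdot \alpha' \in \bQ c_Y \qquad \text{for all } \gamma \in \CH^k(X),\ \alpha' \in \CH^{n-k}(Y),\ 0 < k < n.
\end{equation}
Since $X$ has trivial Chow groups, Theorem \ref{thm:LocalIntro}(ii) writes $\gamma$ in $\CH^k(X)$ as a rational combination of local classes and a class $Y \cdot \gamma_0$. For the last term,
$$
i^*(Y \cdot \gamma_0) \cdot \alpha' = i^*(\gamma_0 \cdot i_*\alpha') \in i^*\CH_1(X) = \bQ c_Y.
$$
The restriction of a local class is supported on a closed subset whose points have class $c_Y$, by Theorem \ref{thm:LocalIntro}(i). Its product with $\alpha'$ is a zero-cycle on the same subset, so it lies in $\bQ c_Y$. This proves \eqref{eqn:Ambient}.

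Now let $\alpha \in \CH^k(Y)$ and $\alpha' \in \CH^{n-k}(Y)$ be arbitrary, with $0 < k < n$. Both terms on the right of \eqref{eqn:Product} lie in $\bQ c_Y$ by \eqref{eqn:Ambient}. Since $d\lambda \ne 0$, we get $\alpha \cdot \alpha' \in \bQ c_Y$, and taking degrees gives \eqref{eqn:BV}. For integral cycles, the two sides of \eqref{eqn:BV} then differ by a torsion class, which is zero by (Z3). The same applies to $c_n(Y)$.
\end{proof}

\end{document}
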